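\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{result}{Result}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathsf{T}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The shape and the number of linear stochastic resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the signal-to-noise ratio of a linear transmitter with Gaussian
white noises depends on the overall noise intensity. With one variable it
always decreases, and with two it can be bell-shaped. Every nonnegative
rational function that is bounded at infinity is, exactly, the signal-to-noise
ratio of a stable linear transmitter with a single noise. The largest number
of resonances of a transmitter with $N$ variables is $N^2/2+O(N)$.
\end{abstract}

\section{Introduction}

The Langevin equation
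\begin{equation}\label{gora}
\dot y=-(a+p\,\xi_m(t))y+b+q\,\xi_a(t)+A\cos(\Omega t+\phi),
\end{equation}
where $\xi_m$, $\xi_a$ are Gaussian white noises (GWNs) with a correlation
coefficient $c$, is a minimal model of a periodic signal passing through a
fluctuating medium. It also governs the reciprocal of a logistic population
with noisy parameters. G\'ora \cite{Gora} calculated its signal-to-noise ratio
(SNR) and found that, for a nonzero bias $b$ and correlated noises, the SNR can
have a maximum as a function of $q$. The maximum is present at long times and
after an average over $\phi$. This was an exact example of stochastic resonance
\cite{Benzi,review} in a linear system with white noises. Analogous effects
were later found in nonlinear models \cite{Gora05}.

Earlier examples of a linear resonance relied on colored noise
\cite{Fulinski,BG,BS}, and Refs.~\cite{BG,BS} found no resonance for a GWN.
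Nor is there one in Eq.~\eqref{gora} without the bias \cite{Gora03}. Later
work has treated many particular linear models, among them systems with a
noise of definite sign \cite{CMT} and oscillators with random mass and damping
\cite{Burov}. Closest to our setting, Calisto and Clerc \cite{CC} reported a
resonance induced by a multiplicative white noise in a linear equation for the
envelope of an oscillator. Multiple maxima of the SNR are known in nonlinear
systems: Vilar and Rub\'{\i} \cite{VR} showed that there may be any number of
them, and Lindner \textit{et al.}\ \cite{Lindner} found families of resonances
in arrays of oscillators. We know of no work that determines which SNR curves
a linear system with white noises can produce, or how many maxima they can
have.

We address both questions for linear transmitters with any number $N$ of
variables. We use a stricter notion of resonance than Ref.~\cite{Gora}, where
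one of two correlated noise amplitudes is tuned against the other. Here all
couplings and correlations stay fixed, and only the overall noise intensity
$\eps$ is varied. We prove the following.
\begin{enumerate}
\item[(i)] There is no such resonance for $N=1$, in particular in
Eq.~\eqref{gora}. There is none for any $N$ in the It\^o interpretation.
\item[(ii)] For $N=2$ the SNR can rise from zero to a unique maximum and fall
back to zero. This needs no bias and no additive noise, and it happens at every
amplitude and frequency of the signal.
\item[(iii)] A function on $(0,\infty)$ that stays bounded as $\eps\to\infty$
is the SNR curve of a stable linear transmitter if and only if it is rational
and nonnegative. One GWN always suffices.
\item[(iv)] The largest possible number of maxima is $N^2/2+O(N)$. It is of
order $N^2$ even with one GWN.
\end{enumerate}
Statements (iii) and (iv) are the principal results.

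\section{The linear transmitter}

Let $y\in\mathbb{R}^N$ obey
\begin{equation}\label{model}
\dot y=My+b+hA\cos(\Omega t+\phi)+\sigma\sum_{l=1}^{L}(B_ly+g_l)\,\xi_l(t),
\qquad \sigma=\sqrt{\eps},
\end{equation}
and let the output be $z=r^\T y$. The real matrices $M$, $B_l$ and the real
vectors $b$, $h$, $g_l$, $r$ do not depend on $\eps$. The numbers $A>0$ and
$\Omega>0$ are arbitrary but fixed. The noises satisfy
$\langle\xi_l(t)\xi_{l'}(t')\rangle=\delta_{ll'}\delta(t-t')$. Correlated GWNs
are covered too, being linear combinations of independent ones. As in
Ref.~\cite{Gora}, we use the Stratonovich interpretation unless we say
otherwise.

\subsection{Moments and the power spectrum}

The It\^o form of Eq.~\eqref{model} is
\begin{gather}
dy=\left[M_\eps y+b_\eps+hA\cos(\Omega t+\phi)\right]dt
+\sigma\sum_l(B_ly+g_l)\,dW_l,\label{ito}\\
M_\eps=M+\frac{\eps}{2}\sum_lB_l^2,\qquad
b_\eps=b+\frac{\eps}{2}\sum_lB_lg_l .\label{drift}
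\end{gather}
The rest of this subsection uses Eq.~\eqref{ito} only, and so holds for any
linear It\^o equation. On symmetric matrices define
\begin{equation}
\Phi X=\sum_lB_lXB_l^\T,\qquad \LL_\eps X=M_\eps X+XM_\eps^\T+\eps\,\Phi X .
\end{equation}
By It\^o's formula, the mean $m(t)$ and the covariance matrix $C(t)$ obey the
standard equations \cite{Arnold}
\begin{equation}\label{moments}
\begin{aligned}
\dot m&=M_\eps m+b_\eps+hA\cos(\Omega t+\phi),\\
\dot C&=\LL_\eps C+\eps\sum_l(B_lm+g_l)(B_lm+g_l)^\T .
\end{aligned}
\end{equation}
We call the transmitter \textit{stable} if all eigenvalues of $\LL_\eps$ have
negative real parts. The same then holds for $M_\eps$, because in the
homogeneous equation $|\langle y\rangle|^2\leqslant\langle|y|^2\rangle\to0$.
For Eq.~\eqref{gora}, stability is the condition $a>p^2$.

In a stable transmitter $m(t)$ approaches
$m_0+A\Re\left(m_1e^{i(\Omega t+\phi)}\right)$, where
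\begin{equation}\label{means}
m_0=-M_\eps^{-1}b_\eps,\qquad m_1=Gh,\qquad G=(i\Omega-M_\eps)^{-1}.
\end{equation}
The covariance averaged over $\phi$ approaches
\begin{gather}
C=\eps(-\LL_\eps)^{-1}Q_0,\label{cov}\\
Q_0=\sum_l\left[(B_lm_0+g_l)(B_lm_0+g_l)^\T
+\tfrac12A^2B_l\Re(m_1m_1^\dagger)B_l^\T\right].\label{Q0}
\end{gather}
For $\tau\geqslant0$ the covariance of $y(t+\tau)$ and $y(t)$ equals
$e^{M_\eps\tau}C(t)$. With $\chi=r^\T m_1$, the phase-averaged correlation
function of the output therefore tends to
\begin{equation}
(r^\T m_0)^2+\tfrac12A^2|\chi|^2\cos\Omega\tau+r^\T e^{M_\eps|\tau|}Cr .
\end{equation}
The Fourier transform of the last term at the frequency $\Omega$ is the noise
background $S=r^\T(GC+CG^\dagger)r$. Since
$GC+CG^\dagger=-G(M_\eps C+CM_\eps^\T)G^\dagger$, we get
\begin{equation}\label{S}
S=r^\T GQG^\dagger r,\qquad Q=\eps(\Phi C+Q_0).
\end{equation}
We define the SNR as
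\begin{equation}\label{R}
R(\eps)=\frac{A^2|\chi|^2}{S}.
\end{equation}
With this normalization, $10\log_{10}R$ is the quantity calculated in
Ref.~\cite{Gora}. A \textit{working interval} is an interval of positive
$\eps$ on which the transmitter is stable and $S>0$. A \textit{resonance} is a
strict local maximum of $R$ inside a working interval.
Equations \eqref{means}--\eqref{R} show that $R$ is a rational function of
$\eps$.

\subsection{Transmitters without a resonance}

Suppose first that the terms proportional to $\eps$ in Eq.~\eqref{drift} are
absent. This is so if they vanish, or if Eq.~\eqref{model} is read in the It\^o
sense. Then $G$, $\chi$ and $Q_0$ do not depend on $\eps$. The operator
$(-\LL_\eps)^{-1}=\int_0^\infty e^{t\LL_\eps}dt$ preserves positive
semidefiniteness, because $e^{t\LL_\eps}$ propagates the second moments of the
homogeneous equation. The operator $\Phi$ preserves it too. For $\eps'>\eps$ in
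a working interval,
\begin{equation}
\frac{C(\eps')}{\eps'}-\frac{C(\eps)}{\eps}
=(\eps'-\eps)(-\LL_{\eps'})^{-1}\Phi(-\LL_\eps)^{-1}Q_0\geqslant0 .
\end{equation}
Hence $C$, $Q/\eps$ and $S/\eps$ are nondecreasing, and $\eps R$ is
nonincreasing.

Now take $N=1$ with the Stratonovich drift. Apart from the trivial case
$\chi=0$, we may put $h=r=1$ and write
\begin{equation}\label{scalar}
\dot y=-ay+b+A\cos(\Omega t+\phi)+\sigma\sum_l(p_ly+q_l)\xi_l .
\end{equation}
The case $p^2\equiv\sum_lp_l^2=0$ has just been covered. For $p^2>0$ we
complete the square, $\sum_l(p_ly+q_l)^2=p^2(y-y_*)^2+q_0^2$, and put
$\kappa=a-\frac12\eps p^2$. Then $M_\eps=-\kappa$,
$\LL_\eps=-2(a-\eps p^2)$ and $m_0-y_*=(b-ay_*)/\kappa$. The transmitter is
stable for $\eps<a/p^2$. Its SNR, which we call $R_1$, is given by
\begin{equation}\label{R1}
\frac{A^2}{R_1}=Q=\frac{\eps\kappa}{a-\eps p^2}
\left[\frac{p^2(b-ay_*)^2}{\kappa^2}+q_0^2
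+\frac{p^2A^2}{2(\kappa^2+\Omega^2)}\right].
\end{equation}
Both $\kappa/(a-\eps p^2)$ and the bracket increase with $\eps$. We have
proved:

\begin{result}\label{nogo}
If $N=1$, or if there is no noise-induced drift, then $\eps R(\eps)$ is
nonincreasing on every working interval. In particular, there is no resonance.
\end{result}

Equation \eqref{gora} has $\eps=1$, $y_*=cq/p$ and $q_0^2=(1-c^2)q^2$. For
$c=1$, Eq.~\eqref{R1} reproduces the SNR of Ref.~\cite{Gora}. The maximum found
there comes from changing the ratio $q/p$, which moves the point of weakest
noise, $y_*$, towards the equilibrium $b/a$. If $p$ and $q$ are increased in
proportion, the SNR always falls.

\subsection{Elimination of fast variables}\label{sec:fast}

By Result~\ref{nogo}, a resonance needs the noise-induced drift. We now show
that this drift can be produced with almost no accompanying fluctuations. The
underlying idea, that fast noisy variables can leave a prescribed extra drift
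behind, is known from limits of the Wong--Zakai type \cite{Sussmann}.

Let $y=(x,v)$ and $M=\operatorname{diag}(M_x,-\Gamma I)$. Assume that $b$, $h$,
$r$ have no $v$ components and that nothing else depends on $\Gamma$. The
\textit{reduced system} is obtained from the It\^o equation \eqref{ito} by
putting $v=0$ and deleting the equations for $v$. Its noise matrices are the
blocks $(B_l)_{xx}$, but its drift retains the term
$\frac{\eps}{2}\sum_l(B_l)_{xv}(B_l)_{vx}$. We claim:

\begin{quote}
\textit{If the reduced system is stable for all $\eps$ in a compact interval
$J$, then so is the full system for large $\Gamma$. As $\Gamma\to\infty$, its
$\chi$ and $S$ converge to those of the reduced system, uniformly on $J$.}
\end{quote}

To see this, note that $M_\eps$ and $\LL_\eps$ both have the form
$K-\Gamma\Pi$, with $K$ independent of $\Gamma$ and $\Pi$ diagonal. The entries
of $\Pi$ are zero on the slow coordinates, that is on $x$ or on the $xx$ block.
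They are $1$ or $2$ on the remaining, fast, coordinates. The slow block
$K_{ss}$ is the corresponding operator of the reduced system.

Let $\Re\lambda\geqslant0$ and $\eps\in J$; all estimates are uniform in both.
The fast block of $\lambda-K+\Gamma\Pi$ has an inverse of norm $O(1/\Gamma)$,
so its Schur complement is $\lambda-K_{ss}+O(1/\Gamma)$. By the stability of
the reduced system, $(\lambda-K_{ss})^{-1}$ is bounded. For large $\Gamma$ the
whole operator is therefore invertible, which proves stability, and
\begin{equation}
(\lambda-K+\Gamma\Pi)^{-1}=
\begin{pmatrix}(\lambda-K_{ss})^{-1}&0\\0&0\end{pmatrix}+O(1/\Gamma).
\end{equation}
Insert this, with $\lambda=0$ and $\lambda=i\Omega$, into
Eqs.~\eqref{means}--\eqref{S}. The quantities $m_0$, $m_1$, $G$ and $C$ tend to
their reduced counterparts padded with zeros. The matrices $Q_0$ and $Q$ stay
bounded, and their $xx$ blocks tend to the reduced ones. The claim follows.

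\section{A linear stochastic resonance}

\subsection{Two variables}

Supplement Eq.~\eqref{scalar}, with $a>0$ and $p^2>0$, by its noise-free copy,
and read out the difference:
\begin{equation}\label{bridge}
\dot{\bar y}=-a\bar y+b+A\cos(\Omega t+\phi),\qquad z=y-\bar y .
\end{equation}
Equivalently, $\dot z=-az+\sigma\sum_l(p_ly+q_l)\xi_l$, so the signal reaches
the output only through the noise. The stability range and the background $S$
are those of Eq.~\eqref{scalar}, while
\begin{equation}
\chi=\frac1{\kappa+i\Omega}-\frac1{a+i\Omega}
=\frac{\eps p^2}{2(\kappa+i\Omega)(a+i\Omega)} .
\end{equation}
The SNR is thus $R_2=\eps^2p^4R_1/[4(a^2+\Omega^2)]$. We have
$\eps p^2=2(a-\kappa)$ and $a-\eps p^2=2\kappa-a$, with $a/2<\kappa<a$.
By Eq.~\eqref{R1}, $1/R_2$ is a positive constant times
\begin{equation}\label{convex}
\frac{1}{(a-\kappa)(2\kappa-a)}
\left[\frac{p^2(b-ay_*)^2}{\kappa}+q_0^2\kappa
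+\frac{p^2A^2}{2}\,\frac{\kappa}{\kappa^2+\Omega^2}\right].
\end{equation}
The logarithm of the prefactor has the second derivative
$(a-\kappa)^{-2}+4(2\kappa-a)^{-2}>5/\kappa^2$. The logarithms of $1/\kappa$,
$\kappa$ and $\kappa/(\kappa^2+\Omega^2)$ have second derivatives not smaller
than $-5/(4\kappa^2)$. For the last one we use
$2(\Omega^2-\kappa^2)/(\kappa^2+\Omega^2)^2\leqslant1/(4\kappa^2)$, which is
equivalent to $(\Omega^2-3\kappa^2)^2\geqslant0$. Every nonzero term of
\eqref{convex} is therefore strictly log-convex, and the third term is always
present. So $1/R_2$ is strictly convex, and it diverges at both ends of the
interval.

\begin{result}\label{two}
For all $b$, $q_l$, $A$ and $\Omega$, the SNR of the transmitter
\eqref{scalar}, \eqref{bridge} tends to zero at both ends of its stability
range $0<\eps<a/p^2$ and has exactly one maximum in between.
\end{result}

For instance, a single, purely multiplicative noise with $p=1$ and $b=0$ gives
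\begin{equation}
R_2=\frac{\eps(a-\eps)\left[(a-\frac12\eps)^2+\Omega^2\right]}
{(2a-\eps)(a^2+\Omega^2)} .
\end{equation}
By Result~\ref{nogo}, two is the smallest number of variables that allows a
resonance.

\subsection{Resonances of a prescribed shape}

With more variables, the shape of the curve can be chosen at will.

\begin{result}\label{shape}
Let $R$ be a real function on $(0,\infty)$ that is bounded as $\eps\to\infty$.
It is the SNR of a transmitter \eqref{model} with the working interval
$(0,\infty)$ if and only if it is rational and nonnegative. The transmitter can
be chosen to have a single GWN and no feedback loops.
\end{result}

We already know that the condition is necessary, and $R\equiv0$ is realized by
$h=0$. For the remaining $R$ we construct the transmitter in four steps.

\paragraph{A normal form.}
The positive zeros of $R$ have even multiplicities. Hence
$R=\eps^\nu F^2X/Y$, where $\nu$ is an integer, $F$ is a real polynomial with
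$F(0)\neq0$, and $X$, $Y$ are polynomials positive on $[0,\infty)$. Boundedness
at infinity means that
\begin{equation}\label{bounded}
\nu+2\deg F+\deg X\leqslant\deg Y .
\end{equation}
If $\nu\geqslant0$, put $j_0=\nu+1$ and $E=1$. If $\nu<0$, put $j_0=0$, and let
$E$ be the Taylor polynomial of $F(0)X(0)/(FX)$ of order $|\nu|-1$ at zero,
plus a multiple of $\eps^{|\nu|}$. We take this multiple so large that $E>0$ on
$[0,\infty)$. In this case $FXE=\mathrm{const}+O(\eps^{|\nu|})$. Now define
\begin{equation}
k=2j_0-\nu\geqslant1,\qquad f=\eps^{j_0}FXE=\sum_jf_j\eps^j,\qquad
T=A^2XYE^2,
\end{equation}
and let $d=\deg T$. Then $T>0$ on $[0,\infty)$ and
\begin{equation}\label{target}
R=\frac{A^2f^2}{\eps^kT}.
\end{equation}
Moreover,
\begin{equation}\label{window}
k\leqslant2j\leqslant k+d\qquad\text{whenever } j\geqslant1\text{ and }f_j\neq0 .
\end{equation}
The first inequality follows from the choice of $j_0$ and $E$, and the second
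from \eqref{bounded}.

\paragraph{The transmitter.}
We use two chains, with $1\leqslant j\leqslant k+d$:
\begin{equation}\label{chains}
\begin{aligned}
\dot v_j&=-\Gamma v_j+\sigma x_{j-1}\xi,&\qquad \dot x_j&=-x_j+2\sigma v_j\xi,\\
\dot u_j&=-\Gamma u_j+\sigma s_{j-1}\xi,& \dot s_j&=-s_j+2\sigma u_j\xi .
\end{aligned}
\end{equation}
The first starts from the constant $x_0\equiv1$, and the second from
$\dot s_0=-s_0+A\cos(\Omega t+\phi)$. We add the filters
$\dot{\tilde s}_j=-\tilde s_j+s_j$ for $j\geqslant0$, and two more variables,
\begin{equation}\label{readout}
\begin{aligned}
\dot\eta&=-\eta+\sigma\sum_jw_{2j+1}x_j\,\xi,\\
\dot z&=-z+\sum_j(\lambda_js_j+\mu_j\tilde s_j)
+\sigma\Big(\sum_jw_{2j}x_j+\sqrt2\,\eta\Big)\xi .
\end{aligned}
\end{equation}
The output is $z$. The weights $w_n$ with $k-1\leqslant n\leqslant k+d-1$ form
a free vector $w\in\mathbb{R}^{d+1}$, and all other $w_n$ are zero.

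The variables can be ordered so that $M$ is triangular, with diagonal entries
$-1$ and $-\Gamma$, and the noise matrix is strictly triangular. Then
$\LL_\eps$ is triangular too, and its diagonal entries are sums of two diagonal
entries of $M$. The transmitter is thus stable for all $\eps$, $w$ and
$\Gamma>0$. For the same reason the reduced system, in which the $v_j$ and
$u_j$ are eliminated, is always stable.

The noise-induced drifts of $x_j$, $s_j$, $v_j$, $u_j$ are $\eps x_{j-1}$,
$\eps s_{j-1}$, $\eps v_{j-1}$, $\eps u_{j-1}$, with $v_0=u_0=0$. At long
times, therefore, $\langle v_j\rangle=\langle u_j\rangle=0$ and
$\langle x_j\rangle=\eps^j$, while $\langle s_j\rangle$ oscillates with the
complex amplitude $A\eps^j/(1+i\Omega)^{j+1}$. The noise-induced drifts of
$\eta$ and $z$ involve only the $x_j$ and $v_j$, which carry no signal. Since
$\Omega\neq0$, there are unique real $\lambda_j$, $\mu_j$ with
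\[
\lambda_j+\frac{\mu_j}{1+i\Omega}=(1+i\Omega)^{j+1}f_j .
\]
With this choice, for all $\Gamma$ and $w$,
\begin{equation}\label{chi}
\chi=\frac{f(\eps)}{1+i\Omega}.
\end{equation}

\paragraph{The background.}
Start from zero initial conditions, which do not affect the long-time regime.
By linearity, $v_j$ and $u_j$ are proportional to $\sigma^{2j-1}$, while $x_j$,
$s_j$ and $\tilde s_j$ are proportional to $\sigma^{2j}$. Hence
\begin{equation}
z=\sum_{n=k-1}^{k+d-1}w_n\sigma^{n+1}Z_n+\sum_{j:\,f_j\neq0}\sigma^{2j}Z'_j .
\end{equation}
The processes $Z_n$, $Z'_j$ depend neither on $\sigma$ nor on $w$. They are
components of one stable triangular system, so their cross-spectra exist. The
process $Z'_0$ is free of noise and does not contribute to $S$. By
\eqref{window}, all other terms carry powers of $\sigma$ between $k$ and $k+d$.
Finally, $S$ is even in $\sigma$, because $-\xi$ has the same law as $\xi$.
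It follows that
\begin{equation}\label{TG}
S=\frac{\eps^k\,T_\Gamma(w;\eps)}{1+\Omega^2},
\end{equation}
where $T_\Gamma$ is a polynomial of degree at most $d$ in $\eps$ and at most
two in $w$.

In the reduced system the $x_j$ and $s_j$ are free of noise, and $x_j=\eps^j$
at long times. Put $P_0=\sum_jw_{2j}\eps^j$ and $P_1=\sum_jw_{2j+1}\eps^j$.
Then
\begin{equation}
d\eta=-\eta\,dt+\sigma P_1\,dW,\qquad
dz=(-z+\cdots)\,dt+\sigma(P_0+\sqrt2\,\eta)\,dW,
\end{equation}
where the dots stand for deterministic terms. Since $\langle\eta\rangle=0$ and
$\langle\eta^2\rangle=\eps P_1^2/2$, the reduced background is
$\eps(P_0^2+\eps P_1^2)/(1+\Omega^2)$. Introduce the real polynomial
\[
H(s)=\sum_{n=k-1}^{k+d-1}(-1)^{\lfloor n/2\rfloor}w_ns^{n-k+1},
\]
which satisfies $(i\sigma)^{k-1}H(i\sigma)=P_0+i\sigma P_1$. By
Section~\ref{sec:fast},
\begin{equation}\label{Tinf}
T_\Gamma(w;\eps)\;\mathop{\longrightarrow}_{\Gamma\to\infty}\;
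T_\infty(w;\eps)=H(i\sigma)H(-i\sigma)
\end{equation}
for all $w$ and $\eps>0$. The degrees are bounded, so the coefficients of these
polynomials converge as well.

\paragraph{Exact matching.}
The even polynomial $T(-s^2)$ is positive on the imaginary axis. Collecting its
roots in the left half-plane, we write $T(-s^2)=H_*(s)H_*(-s)$, with $H_*$ real
and of degree $d$. The corresponding weights $w_*$ satisfy
$T_\infty(w_*;\cdot)=T$.

The map $w\mapsto T_\infty(w;\cdot)$ acts between spaces of dimension $d+1$.
Its derivative at $w_*$ is invertible, by an argument familiar from spectral
factorization \cite{Wilson}. Suppose that
$\delta H(s)H_*(-s)+H_*(s)\,\delta H(-s)=0$ with $\deg\delta H\leqslant d$. The
polynomials $H_*(s)$ and $H_*(-s)$ have no common root, so $\delta H=tH_*$ for
a constant $t$. Then $2tT=0$, and $\delta H=0$.

Now apply the implicit function theorem, with the coefficients of the quadratic
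map as parameters. For every large enough \textit{finite} $\Gamma$ it gives a
$w$ with $T_\Gamma(w;\cdot)=T$. For these weights $S>0$ on $(0,\infty)$, and
Eqs.~\eqref{chi} and \eqref{TG} yield exactly the function \eqref{target}. This
proves Result~\ref{shape}.

\medskip
A nonnegative continuous function on $[0,\infty)$ with a finite limit at
infinity is the uniform limit of its Bernstein polynomials in the variable
$\eps/(1+\eps)$. These are nonnegative, bounded and rational. Every such
function is therefore a uniform limit of SNR curves of stable linear
transmitters with one GWN. An example is the classical curve
$\eps^{-2}e^{-\Delta U/\eps}$ of a bistable system \cite{MW}.

\section{The number of resonances}

Let $\mathcal P(N)$ be the largest number of resonances in a working interval
of a transmitter with $N$ variables. Let $\mathcal P_1(N)$ be the same number
for transmitters with a single GWN.

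\begin{result}\label{count}
For $N\geqslant4$,
\begin{equation}\label{law}
\frac{(N-3)^2}{2}\leqslant\mathcal P(N)\leqslant\frac{N(N+13)}{2}-2 .
\end{equation}
For $N\geqslant7$, $\mathcal P_1(N)\geqslant(N-6)^2/6$. Both lower bounds hold
for every $A$ and $\Omega$, with transmitters that are stable from $\eps=0$ to
beyond the last of the resonances counted.
\end{result}

\subsection{An upper bound}

Let $N_2=N(N+1)/2$. The determinants
\[
\Delta_0=\det M_\eps,\qquad \Delta_1=\det(i\Omega-M_\eps),\qquad
\Delta_2=\det\LL_\eps
\]
are polynomials in $\eps$ of degrees at most $N$, $N$ and $N_2$. They do not
vanish on a working interval. Write $[n]$ for any polynomial in $\eps$, with
scalar, vector or matrix values, of degree at most $n$. Cramer's rule gives
$m_0=[N]/\Delta_0$, $G=[N-1]/\Delta_1$ and $\LL_\eps^{-1}=[N_2-1]/\Delta_2$.
Equations \eqref{Q0}, \eqref{cov} and \eqref{S} then give, in turn,
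\begin{equation}
Q_0=\frac{[4N]}{\Delta_0^2|\Delta_1|^2},\qquad
Q=\frac{\eps\,[N_2+4N]}{\Delta_2\Delta_0^2|\Delta_1|^2},\qquad
S=\frac{\eps\,[N_2+6N-2]}{\Delta_2\Delta_0^2|\Delta_1|^4}.
\end{equation}
Since $|\chi|^2=[2N-2]/|\Delta_1|^2$, we obtain $R=[n_*]/[n_*+1]$, where
$n_*=N_2+6N-2$. A nonconstant $R$ thus has at most $2n_*$ critical points in a
working interval. Two consecutive maxima are separated by a minimum, so there
are at most $n_*$ maxima. This is the upper bound in \eqref{law}.

\subsection{Resonances at level crossings}

For the lower bounds we let the noise-induced drift tune the frequencies of
weakly damped oscillators. Whenever two frequencies cross, the oscillators
interfere, as in level-crossing spectroscopy \cite{Colegrove}. There are about
$N^2/4$ crossings, and we choose the phases so that each produces two
resonances.

Take $n=n_0+n_1$ oscillators, with coordinates $x\in\mathbb{R}^{2n}$. Let
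$\beta_1,\dots,\beta_{n_1}$ be distinct numbers in $(0,\pi/2)$, and let the
remaining $n_0$ numbers $\beta_j$ be zero. For $\alpha\in\mathbb{R}^n$ let
$J_\alpha$ be the block-diagonal matrix with the blocks
$\left(\begin{smallmatrix}0&-\alpha_j\\ \alpha_j&0\end{smallmatrix}\right)$.
With $N_f$ fast variables $v$ and $L$ noises, consider
\begin{equation}\label{osc}
\begin{aligned}
\dot x&=(-\tfrac12\gamma+J_\alpha)x+\sigma g\,\xi_1+\sigma\sum_lV_lv\,\xi_l,\\
\dot v&=-\Gamma v+\sigma\sum_lU_lx\,\xi_l,\\
\dot z&=-z+A\cos(\Omega t+\phi)+\sigma\,(w^\T x)\,\xi_1 .
\end{aligned}
\end{equation}
The output is $z$. The $j$th pair of components of $g$ is
$(\cos\beta_j,-\sin\beta_j)$, and that of $w$ is $(2,0)$. We choose the
matrices $V_l$, $U_l$ so that $\sum_lV_lU_l=2J_\beta$. Since $J_\beta$ has rank
$2n_1$, this is possible whenever
\begin{equation}\label{rank}
LN_f\geqslant2n_1 .
\end{equation}

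The reduced system is
\begin{equation}
\begin{aligned}
dx&=(-\tfrac12\gamma+J_\alpha+\eps J_\beta)x\,dt+\sigma g\,dW_1,\\
dz&=\left[-z+\tfrac12\eps\,w^\T g+A\cos(\Omega t+\phi)\right]dt
+\sigma\,(w^\T x)\,dW_1 .
\end{aligned}
\end{equation}
It is stable for all $\eps$ if $\gamma>0$. It has $\chi=1/(1+i\Omega)$ and
$S=\eps\langle(w^\T x)^2\rangle/(1+\Omega^2)$. The oscillators have the
frequencies $\omega_j=\alpha_j+\eps\beta_j$, and
\begin{equation}\label{power}
\langle(w^\T x)^2\rangle=\eps\int_0^\infty e^{-\gamma t}
\Big[\sum_{j=1}^n2\cos(\omega_jt-\beta_j)\Big]^2dt .
\end{equation}
This is positive for $\eps>0$, because the bracket is positive at $t=0$.

Extend the indices to $\pm1,\dots,\pm n$ by $\alpha_{-j}=-\alpha_j$ and
$\beta_{-j}=-\beta_j$. Write $\omega_{jk}=\omega_j-\omega_k$, and similarly
$\alpha_{jk}$ and $\beta_{jk}$. Evaluating the integral, we find for the
reduced system
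\begin{equation}\label{Psi}
\Psi(\eps)\equiv\frac{\gamma A^2}{R}
=\eps^2\left[2n+\sum_{j\neq k}
\frac{\gamma\,(\gamma\cos\beta_{jk}+\omega_{jk}\sin\beta_{jk})}
{\gamma^2+\omega_{jk}^2}\right].
\end{equation}

If $\beta_{jk}\neq0$, then $\omega_{jk}$ vanishes at
$\eps_{jk}=-\alpha_{jk}/\beta_{jk}$. The pairs $(j,k)$, $(k,j)$, $(-j,-k)$ and
$(-k,-j)$ give the same term in Eq.~\eqref{Psi}, and we count them as one
crossing. A crossing consists of two pairs if $k=-j$, and of four pairs
otherwise. The $n_1$ tuned oscillators have $n_1+n_1(n_1-1)$ crossings among
themselves and $2n_0n_1$ with the others. The total is $n_1^2+2n_0n_1$.

For different crossings, the $\eps_{jk}$ are different linear functions of
$\alpha_1,\dots,\alpha_n$. All of them equal $1$ at $\alpha=-\beta$. We choose
$\alpha$ near $-\beta$ and outside finitely many hyperplanes. Then the crossing
points are distinct and lie in $(\frac12,\frac32)$, and $\alpha_{jk}\neq0$ for
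all $j\neq k$. In particular, the $\omega_{jk}$ with $j\neq k$ and
$\beta_{jk}=0$ never vanish. Fix $\rho\in(0,\frac14)$ so small that the closed
intervals of radius $\rho$ around the crossing points are disjoint.

Consider one crossing, located at $\eps_*$. Let $\mu\in\{2,4\}$ be its number
of pairs, and let $\theta=|\beta_{jk}|\in(0,\pi)$. For $\eps=\eps_*+\delta$
with $|\delta|\leqslant\rho$, all other $\omega_{jk}$ stay away from zero.
Hence
\begin{equation}
\Psi=\eps^2\left[2n+\mu\,
\frac{\gamma\,(\gamma\cos\theta+\theta\delta\sin\theta)}
{\gamma^2+\theta^2\delta^2}+O(\gamma)\right].
\end{equation}
Pick $\tau$ with $\tau\sin\theta>|\cos\theta|$, and put
\[
e_\pm=\mu\,\frac{\tau\sin\theta\pm\cos\theta}{1+\tau^2}>0 .
\]
We evaluate $\Psi$ at five points, which are in increasing order when $\gamma$
is small:
\begin{equation}
\begin{array}{c|ccccc}
\delta&-\sqrt\gamma&-\tau\gamma/\theta&\tau\gamma/\theta&\sqrt\gamma&\rho\\
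\hline
\lim\limits_{\gamma\to0}\Psi/\eps_*^2&2n&2n-e_-&2n+e_+&2n&2n(1+\rho/\eps_*)^2
\end{array}
\end{equation}
Thus, for a small enough $\gamma$, the values of $R$ at these points satisfy
\begin{equation}\label{zigzag}
R^{(1)}<R^{(2)}>R^{(3)}<R^{(4)}>R^{(5)} .
\end{equation}
We fix a $\gamma$ for which this holds at all crossings.

Now return to the full system \eqref{osc} and take $\Gamma$ large. By
Section~\ref{sec:fast}, the system is stable on $[0,2]$, it has $S>0$ on
$[\frac14,2]$, and its SNR satisfies the finitely many strict inequalities
\eqref{zigzag}. The SNR therefore has a local maximum between the first and the
third point of each crossing, and another between the third and the fifth.
These maxima are strict, since $R$ is rational and not constant. We have
obtained at least
\begin{equation}
2n_1^2+4n_0n_1
\end{equation}
resonances with $2n_0+2n_1+N_f+1$ variables. Adding decoupled, damped variables
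changes nothing. Two choices that satisfy \eqref{rank} complete the proof of
Result~\ref{count}:
\begin{itemize}
\item $n_0=0$, $n_1=\lfloor N/2\rfloor-1$, $N_f=1$ and $L=2n_1$. This uses at
most $N$ variables and gives $2n_1^2\geqslant(N-3)^2/2$ resonances.
\item $n_0=n_1=\lfloor(N-1)/6\rfloor$, $N_f=2n_1$ and $L=1$. This uses at most
$N$ variables and gives $6n_1^2\geqslant(N-6)^2/6$ resonances.
\end{itemize}

\section{Discussion}

Reference~\cite{Gora} showed that the SNR of a linear system with white noises
can have a maximum, and it identified a bias and a correlation between the
noises as the ingredients of the effect. We have seen that a resonance in the
overall noise intensity has different requirements. It needs a noise-induced
drift and at least two variables, but neither a bias nor a second noise. Among
curves that stay bounded at strong noise, the only restriction imposed by
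linearity is that the SNR be a rational function. Every continuous nonnegative
curve with a limit at infinity can be approximated uniformly. A measured SNR
curve, whatever its shape, therefore cannot by itself rule out a linear
equation of motion. As pointed out in Ref.~\cite{Gora}, a multiplicative noise
may itself stand for a nonlinear coupling to unobserved degrees of freedom, and
that remark applies here as well.

The number of resonances does carry information about the system. By
Eq.~\eqref{law}, a linear transmitter with $n$ resonances needs at least
$\sqrt{2n}-O(1)$ variables, and $\sqrt{2n}+O(1)$ variables are enough. The
growth is quadratic because a multiplicative noise feeds the covariance matrix,
with its $N(N+1)/2$ entries, into the background at the signal frequency. In
the system \eqref{osc} the resonances are dips of that background, and half of
them become shallow as $\gamma\to0$. Result~\ref{shape} gives full control over
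the heights of the maxima, at the cost of more variables.

Several questions remain open. We have not determined the term of order $N$ in
$\mathcal P(N)$. For a single noise our bounds place the coefficient of $N^2$
between $1/6$ and $1/2$. Finally, Result~\ref{shape} does not cover curves that
grow without bound as $\eps\to\infty$.

\end{document}
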